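\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ten}{\mathbf{10}}
\newcommand{\anti}{\mathbf{120}}
\newcommand{\sym}{\overline{\mathbf{126}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Flavour symmetries of $SO(10)$ models with real scalars:\\
Classification and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the flavour symmetry groups of the general renormalizable Yukawa sector of a three-family $SO(10)$ theory, with any number of scalars in the $\ten$, $\sym$, and $\anti$, where the $\ten$ and $\anti$ may be real. Exactly 59 subgroups of $PSU(3)$ occur, up to changes of basis. Eighteen of them are finite and non-Abelian, and the largest finite one is $PSL(2,7)$. The classification of Ivanov and Lavoura concerns the special case of complex scalars with an overall rephasing symmetry. Only 22 classes survive in that case, and we correct three entries of the earlier list. We give an explicit model for each of the twelve finite non-Abelian groups that require real scalars.
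\end{abstract}

\section{Introduction}

Finite family symmetries have been used for decades to reduce the number of parameters in the fermion mass matrices. Not every group can serve this purpose. Renormalizable couplings that are invariant under a given group are often invariant under a larger, `accidental' one. Before fitting any data, one therefore wants to know which groups can be the full symmetry of the couplings.

The question is especially well posed in $SO(10)$, where a family fills one $\mathbf{16}$. The Yukawa Lagrangian is
\begin{equation}\label{lag}
\mathcal{L}_Y=\sum_a H_a\, f^T\Gamma_a f+\mathrm{H.c.},
\end{equation}
where $f$ collects the three families. The complex $3\times3$ matrix $\Gamma_a$ is symmetric if $H_a$ is a $\ten$ or a $\sym$, and antisymmetric if $H_a$ is a $\anti$.

Ferreira \textit{et al.}~\cite{FGJL} found the symmetries of the model with one scalar of each kind, and fits of such models were studied in~\cite{OP}. Ivanov and Lavoura~\cite{IL} allowed arbitrarily many scalars and obtained a short list, whose largest finite member is $\Sigma(36)$. They used methods developed for the three-Higgs-doublet model (3HDM)~\cite{IKV,IV}, whose own list of symmetries has since been extended~\cite{KOR}.

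In~\cite{IL} all the scalars are complex and their conjugates do not couple to $f^Tf$. This is appropriate with supersymmetry or with a Peccei--Quinn (PQ) symmetry~\cite{BMSV}, but it is not the general case. The $\ten$ and the $\anti$ are real representations, and one of the minimal realistic Yukawa sectors uses real fields for both~\cite{BBS,SS}. A complex $\ten$ or $\anti$ is a pair of real ones. The general Yukawa sector thus consists of real $\ten$'s, real $\anti$'s, and complex $\sym$'s. We are not aware of a classification for it, and we provide one here.

We call $W\in U(3)$ a symmetry if $f\to Wf$ can be compensated in~(\ref{lag}) by orthogonal transformations of the $\ten$'s and of the $\anti$'s and a unitary transformation of the $\sym$'s. Let $G$ be the group of all such $W$. As in~\cite{IL}, we discard overall phases: the \emph{flavour group} $F$ is the image of $G$ in $PSU(3)=U(3)/U(1)$. A subgroup of $PSU(3)$ is \emph{realizable} if it is the flavour group of some Yukawa sector. Accidental symmetries are thus included by definition. We consider neither $CP$ transformations nor the scalar potential.

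Real scalars bring into the problem a quartic form in the three family variables. This links it to the automorphism groups of smooth plane quartics, which are classical~\cite{Dolgachev}, and several of our groups are familiar from there. Our quartics may however be singular, and they come together with other tensors. We note also that $PSL(2,7)$ was proposed as an $SO(10)$ family symmetry, in models with flavons, by King and Luhn~\cite{KL}.

Section~\ref{class} states and proves the classification. Section~\ref{models} contains the models, and section~\ref{concl} our conclusions.

\section{Classification of the symmetries}\label{class}

We use the following notation. $D_n$ is dihedral of order $2n$, and $Q_4$ is the quaternion group of order 8. $SD_{16}$ and $M_{16}$ are the groups $\Z_8\rtimes\Z_2$ in which $\Z_2$ acts by the third and the fifth power, respectively. Also $T_7=\Z_7\rtimes\Z_3$ and $\Delta(96)=(\Z_4\times\Z_4)\rtimes S_3$. The symbol $\circ$ is a direct product in which the central elements $-1$ of the two factors are identified. A superscript $[k]$ means that the group has $k$ non-conjugate realizable embeddings; all other groups have one.

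\begin{theorem}\label{main}
Exactly 59 conjugacy classes of subgroups of $PSU(3)$ are realizable.
\begin{itemize}
\item Discrete Abelian (20 classes): $\{e\}$, $\Z_2$, $\Z_3^{[2]}$, $\Z_4^{[2]}$, $\Z_5$, $\Z_6^{[2]}$, $\Z_7^{[2]}$, $\Z_8^{[3]}$, $\Z_9$, $\Z_{12}$, $\Z_2\times\Z_2$, $\Z_4\times\Z_2$, $\Z_3\times\Z_3$, $\Z_4\times\Z_4$.
\item Continuous Abelian (9 classes): $U(1)^{[4]}$, $(U(1)\times\Z_2)^{[2]}$, $U(1)\times\Z_3$, $U(1)\times\Z_4$, $U(1)^2$.
\item Discrete non-Abelian (18 classes): $S_3$, $D_4$, $Q_4$, $A_4$, $D_6$, $D_8$, $SD_{16}$, $M_{16}$, $\Z_4\circ D_4$, $\Z_3\times S_3$, $\Delta(54)/\Z_3$, $T_7$, $S_4$, $\Z_4\wr\Z_2$, $\Sigma(36)$, $\Z_4\circ SL(2,3)$, $\Delta(96)$, $PSL(2,7)$.
\item Continuous non-Abelian (12 classes): $O(2)$, $\Z_4\circ O(2)$, $U(1)\circ O(2)$, $U(1)\times S_3$, $U(1)\circ D_4$, $U(1)\circ D_8$, $U(1)\circ SL(2,3)$, $U(1)^2\rtimes S_3$, $\Z_4\circ SU(2)$, $U(2)$, $SO(3)$, $PSU(3)$.
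\end{itemize}
Twelve real $\ten$'s and six $\sym$'s suffice for each of them.
\end{theorem}

We say that a Yukawa sector is of \emph{PQ type} if $G$ contains all overall phases. We shall see that this is the setting of~\cite{IL}.

\begin{theorem}\label{pq}
Exactly 22 classes occur in sectors of PQ type:
\begin{gather*}
\{e\},\ \ \Z_2,\ \ \Z_3,\ \ \Z_4,\ \ \Z_2\times\Z_2;\qquad
U(1)^{[2]},\ \ U(1)\times\Z_2,\ \ U(1)^2;\\
S_3,\ \ D_4,\ \ A_4,\ \ S_4,\ \ \Delta(54)/\Z_3,\ \ \Sigma(36);\\
O(2),\ \ U(1)\circ O(2),\ \ U(1)\circ D_4,\ \ U(1)^2\rtimes S_3,\ \ U(2),\ \ SO(3),\ \ PSU(3).
\end{gather*}
The groups $\Delta(54)/\Z_3$, $\Sigma(36)$, $U(1)^2\rtimes S_3$, and $PSU(3)$ occur only in such sectors. The other 55 classes of Theorem~\ref{main} all occur in sectors that are not of PQ type.
\end{theorem}

We first turn realizability into a statement about tensors. We then treat in turn the cases in which the families form three singlets, a doublet and a singlet, or a triplet. Throughout, $\omega=e^{2\pi i/3}$.

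\subsection{A criterion for realizability}

Write $f=(x,y,z)^T$, and use $x,y,z$ as commuting variables that keep track of family indices. A symmetric matrix $\Gamma$ is then the same as a quadratic form $q=f^T\Gamma f$. These forms make up a six-dimensional unitary representation $E$ of $U(3)$, with scalar product $\mathrm{tr}\,\Gamma^\dagger\Gamma'$. For each kind of scalar define
\begin{equation}
K=\sum_a\Gamma_a\otimes\Gamma_a^*,\qquad N=\sum_a\Gamma_a\otimes\Gamma_a ,
\end{equation}
where $N$ is defined only for the real kinds, $\ten$ and $\anti$.

\begin{lemma}\label{gram}
$G$ is the common stabilizer of $K_{10}$, $K_{126}$, $K_{120}$, $N_{10}$, and $N_{120}$.
\end{lemma}

\begin{proof}
For one kind of scalar, let the $a$-th column of $Y$ hold the components of $\Gamma_a$ in an orthonormal basis. Then $K=YY^\dagger$ and $N=YY^T$. It is a standard fact that two matrices of the same size satisfy $Y'Y'^\dagger=YY^\dagger$ if and only if $Y'=YU$ with $U$ unitary. This settles the $\sym$'s. For real scalars, apply the real version of this fact to the matrix obtained by stacking $\mathrm{Re}\,Y$ on $\mathrm{Im}\,Y$. Its Gram matrix is
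\begin{equation}\label{realgram}
\frac12\begin{pmatrix}\mathrm{Re}(K+N)&\mathrm{Im}(N-K)\\ \mathrm{Im}(N+K)&\mathrm{Re}(K-N)\end{pmatrix},
\end{equation}
which carries the same information as the pair $(K,N)$.
\end{proof}

An overall phase $e^{i\theta}$ fixes $K$ and multiplies $N$ by $e^{4i\theta}$. A sector is therefore of PQ type exactly when $N_{10}=N_{120}=0$. Otherwise the only overall phases in $G$ are the powers of $i$, which form the centre of $\mathrm{Spin}(10)$, and $F=G/\Z_4$. A complex scalar coupling through $\Gamma$ is a pair of real ones coupling through $\Gamma/\sqrt2$ and $i\Gamma/\sqrt2$. It adds $\Gamma\otimes\Gamma^*$ to $K$ and nothing to $N$. Conversely, any tensor $K$ can be produced by complex scalars. Hence the PQ-type sectors have the same flavour groups as the sectors of~\cite{IL}.

We call the Hermitian elements of $E\otimes\bar E$ \emph{Hermitian tensors}, and write them as real polynomials such as $\sum_a|q_a|^2$. We call the elements of $\mathrm{Sym}^2E$ \emph{holomorphic tensors}. In terms of $SU(3)$ dimensions,
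\begin{equation}
E\otimes\bar E=\mathbf1\oplus\mathbf8\oplus\mathbf{27},\qquad
\mathrm{Sym}^2E=\mathbf{15}\oplus\mathbf6 .
\end{equation}
The $\mathbf{15}$ is the space of quartic forms, and the corresponding component of $N_{10}$ is $\sum_aq_a^2$. The $\mathbf6$ is spanned by the products of two of $x\wedge y$, $y\wedge z$, $z\wedge x$. The tensor $K_{120}$ lies in a copy of $\mathbf1\oplus\mathbf8$, and $N_{120}$ lies in a copy of the same $U(3)$ representation $\mathbf6$. We may therefore regard them too as a Hermitian and a holomorphic tensor.

A \emph{datum} is a set $\cK$ of Hermitian tensors together with a set $\cS$ of holomorphic tensors. The group that it \emph{defines} is the image in $PSU(3)$ of the matrices that fix every element of $\cK$ and multiply all elements of $\cS$ by one common phase.

\begin{lemma}\label{crit}
A group is realizable if and only if it is defined by a datum. It is then realizable with twelve real $\ten$'s and six $\sym$'s, in a sector that is of PQ type if and only if $\cS$ contains no nonzero tensor.
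\end{lemma}

\begin{proof}
The common phase can be removed by an overall rephasing. So the group defined by a datum is the image of the stabilizer of $\cK\cup\cS$, and necessity follows from Lemma~\ref{gram}.

Conversely, let $G\subset U(3)$ be the stabilizer of $\cK\cup\cS$. Decompose $E=\bigoplus_iE_i\otimes\C^{m_i}$, with inequivalent irreducible representations $E_i$ of $G$. The commutant of $G$ is $\bigoplus_i1\otimes\mathrm{Mat}(m_i)$. It is generated by two Hermitian elements: a diagonal $K$ with $\sum_im_i$ distinct eigenvalues, and the element $K'$ whose blocks have all entries equal to 1. A matrix $W$ that fixes $K$ and $K'$ commutes with the whole commutant. It therefore fixes all $G$-invariant Hermitian tensors, and acts on $E$ as $\bigoplus_iw_i\otimes1$.

By Schur's lemma, a $G$-invariant tensor in $E\otimes E$ has the form $\sum_ib_i\otimes n_i$. Here $i$ runs over those $E_i$ whose dual $E_{\bar\imath}$ also occurs, $b_i$ spans the invariants of $E_i\otimes E_{\bar\imath}$, and $n_i\in\C^{m_i}\otimes\C^{m_{\bar\imath}}$. Our $W$ fixes this tensor if and only if $w_i\otimes w_{\bar\imath}$ fixes $b_i$ whenever $n_i\ne0$. A complex vector space is not a finite union of proper subspaces. We can thus choose a $G$-invariant holomorphic tensor $N$ in which $n_i\neq0$ for every $i$ for which this is possible. If $W$ fixes $N$ as well, then it fixes all $G$-invariant holomorphic tensors, so $W\in G$. The stabilizer of $(K,K',N)$ is therefore exactly $G$.

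Adding a multiple of the identity to $K$ and $K'$ does not change the stabilizer. In this way we make $K'$ and the real symmetric matrix~(\ref{realgram}) positive definite. Factorizing them as Gram matrices gives the couplings of six $\sym$'s and twelve real $\ten$'s. Finally, $G$ contains all overall phases exactly when all tensors in $\cS$ vanish.
\end{proof}

When deriving restrictions on a realizable $F$, we take for $\cK$ and $\cS$ the spaces of all $G$-invariant tensors. Then $\cK$ contains every $F$-invariant Hermitian tensor, and the matrices representing $F$ act on $\cS$ through a single character.

\subsection{Rephasing symmetries}\label{reph}

Let $F$ be diagonal. It fixes $|x|^4$, $|y|^4$, and $|z|^4$, and only diagonal matrices fix these three tensors. As in~\cite{IKV}, we describe $F$ by the lattice
\[
\Lambda=\{v\in L:\ t_1^{v_1}t_2^{v_2}t_3^{v_3}=1\ \text{ for all }\diag(t_1,t_2,t_3)\in F\},
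\qquad L=\{v\in\Z^3:\ \textstyle\sum_i v_i=0\}.
\]
The nonzero weights of $E\otimes\bar E$ are the differences of the exponent vectors of two quadratic monomials. They are the nonzero $v\in L$ with all $|v_i|\le2$, which we call \emph{short}. Up to signs and permutations they are
\[
\alpha=(1,-1,0),\qquad 2\alpha,\qquad \beta=(1,1,-2).
\]
The weights of $\mathrm{Sym}^2E$ are the exponent vectors of the quartic monomials; the $\mathbf6$ only repeats those of the types $x^2y^2$ and $x^2yz$. By Lemma~\ref{crit}, $F$ is realizable if and only if $\Lambda$ is generated by some short vectors together with all the differences within one set of quartic monomials.

Let $\Z_n(a,b,c)$ be generated by $\diag(\eta^a,\eta^b,\eta^c)$ with $\eta=e^{2\pi i/n}$, and define $U(1)(a,b,c)$ similarly. Up to permutations there are four cases.

\paragraph{First case: $\alpha\in\Lambda$.}
The elements of $F$ are $\diag(1,1,t)$. Every generator of $\Lambda$ has $|v_3|\le4$. So $F$ is $U(1)(0,0,1)$ or $\Z_k(0,0,1)$ with $k\le4$. The finite groups are obtained from $\alpha$ and $\cS=\{z^4,\ x^kz^{4-k}\}$.

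\paragraph{Second case: $\beta\in\Lambda$.}
The elements are $\diag(t,t^{-1},1)$. The quartic monomials have all the charges from $-4$ to $4$. So $F$ is $U(1)(1,-1,0)$ or $\Z_k(1,-1,0)$ with $k\le8$. The finite groups are obtained from $\beta$, $x^4$, and a monomial of charge $4-k$.

\paragraph{Third case: $2\alpha\in\Lambda$, $\alpha\notin\Lambda$.}
The elements are $\diag(1,\sigma,t)$ with $\sigma=\pm1$, and $v$ imposes $t^{v_3}\sigma^{v_2}=1$. The relation $\sigma=1$ does not hold, so $\Lambda/\Z(2\alpha)$ embeds in $\Z$ through $v_3$. There is thus either no relation, giving $U(1)\times\Z_2$, or a single generating relation $t^k=\sigma^e$ with $1\le k\le4$ and $e\in\{0,1\}$. It is obtained from $\cS=\{z^4,\ x^{k-e}y^ez^{4-k}\}$. For odd $k$, the two values of $e$ are related by $x\leftrightarrow y$. The groups are
\[
\Z_2,\quad \Z_2\times\Z_2,\quad \Z_4(0,2,1),\quad \Z_6(0,3,1),\quad \Z_4\times\Z_2,\quad \Z_8(0,4,1).
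\]
The first and third already appeared in the second case.

\paragraph{Fourth case: $\Lambda$ has no short vector.}
If $\Lambda=0$, then $F=U(1)^2$. If $\Lambda=\Z v$, then $v$ divides a difference of quartic exponents, so its positive entries add up to at most 4. Up to signs and permutations, $v$ is one of
\[
(3,-3,0),\quad(4,-4,0),\quad(4,-2,-2),\quad(3,-2,-1),\quad(4,-3,-1).
\]
Each is itself such a difference. The groups are, respectively, $U(1)\times\Z_3$, $U(1)\times\Z_4$, a second $U(1)\times\Z_2$, $U(1)(0,1,-2)$, and $U(1)(0,1,-3)$.

If $\Lambda$ has rank two, the set of monomials contains three with non-collinear exponents. Any two of them differ by at least 3 in some exponent. Hence at most one has all its exponents $\le2$, and no two are divisible by the cube of the same variable.

Suppose that one of them, with exponents $(m_1,m_2,m_3)$, has all $m_i\le2$. We may take the other two to be divisible by $x^3$ and $y^3$. Then $m_1,m_2\le1$, and $m_3\le2$ forces equality. This in turn forces the triple $x^4,y^4,xyz^2$.

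Otherwise the triple is $x^3\varphi(x)$, $y^3\varphi(y)$, $z^3\varphi(z)$ for a map $\varphi$ of $\{x,y,z\}$ to itself. The map has no 2-cycle, because $x^3y$ and $xy^3$ differ by a short vector. Up to permutations there are five such maps. The six triples and the groups that they define are
\[
\begin{array}{ll@{\qquad}ll}
x^4,\ y^4,\ xyz^2: & \Z_8(1,3,0), & x^4,\ xy^3,\ xz^3: & \Z_3\times\Z_3,\\
x^4,\ y^4,\ z^4: & \Z_4\times\Z_4, & x^4,\ xy^3,\ yz^3: & \Z_9(0,6,1),\\
x^4,\ y^4,\ xz^3: & \Z_{12}(0,3,4), & x^3y,\ y^3z,\ z^3x: & \Z_7(2,1,4).
\end{array}
\]
All six are realizable, and $F$ is a subgroup of one of them. The six quadratic monomials carry distinct characters of $F$, so $|F|\ge6$. The only proper subgroups that are large enough are those of index two in $\Z_4\times\Z_4$ and in $\Z_{12}$. Their lattices contain a permutation of $2\alpha$, so $F$ is the whole group.

\medskip
Two diagonal groups are conjugate only if a permutation relates their lattices. Among the finite groups above, the isomorphic ones that we have not identified are distinguished by the short vectors in $\Lambda$. We have thus found 20 finite and 9 continuous classes.

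\subsection{A doublet and a singlet}\label{doublet}

Now let $(x,y)$ be an irreducible doublet. The tensor $|z|^4$ is invariant, and its stabilizer is the group $U(2)$ of matrices $\diag(g,1)$. Let $\delta=\det g$, and let $B_d$ be the binary forms of degree $d$ in $x,y$. We have $E=B_2\oplus B_1\oplus B_0$ and $\bar B_d\cong B_d\,\delta^{-d}$. By the Clebsch--Gordan rule, the nontrivial constituents of $E\otimes\bar E$ are, up to conjugates and repetitions,
\begin{equation}\label{hermU2}
B_4\,\delta^{-2},\quad B_3\,\delta^{-1},\quad B_2,\quad B_2\,\delta^{-1},\quad B_1,
\end{equation}
whereas
\begin{equation}\label{holU2}
\mathrm{Sym}^2E=(B_4\oplus B_3\oplus B_2\oplus B_1\oplus B_0)\oplus(B_2\oplus B_1\delta\oplus\delta^2).
\end{equation}
The doublet is irreducible, so $F$ has no eigenvector in $B_1$ and, by Schur's lemma, no invariant in $B_2\,\delta^{-1}$. Within $U(2)$, the datum therefore amounts to
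\begin{itemize}
\item invariant vectors in $B_4\,\delta^{-2}$, $B_3\,\delta^{-1}$, and $B_2$, which come from $\cK$;
\item eigenvectors with a common character in $B_4$, $B_3$, $B_2$, $B_0$, and $\delta^2$, which come from $\cS$.
\end{itemize}

If no nonconstant binary form appears, then the only possible relation is $\delta^2=1$. This gives $F=U(2)$ or $F=\Z_4\circ SU(2)$.

Otherwise, let $R$ be the image of $F$ in $U(2)/U(1)=SO(3)$. The roots of a binary eigenform make up an $R$-invariant multiset on the Riemann sphere. So $R$ has an orbit of at most four points, and it has no fixed point. Among the closed subgroups of $SO(3)$, this leaves $A_4$, $O(2)$, and $D_n$ with $n\ge2$.

Let $\tilde R=U(1)\cdot F$ be the preimage of $R$ in $U(2)$. Eigenvectors of $F$ are eigenvectors of $\tilde R$, so $F$ is cut out of $\tilde R$ by relations among their characters. Since $F$ maps onto $R$, \emph{these relations cannot make a nontrivial character of $R$ equal to 1}.

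\paragraph{$R=A_4$.}
The eigenforms of degree at most four are $\Phi_\pm=x^4\pm2i\sqrt3\,x^2y^2+y^4$, whose roots form two tetrahedra. Their characters are $\delta^2\epsilon^{\pm1}$, where $\epsilon$ is a character of $A_4$ of order three. Neither gives an invariant in $B_4\,\delta^{-2}$, and no two of $\Phi_+$, $\Phi_-$, $\delta^2$ have the same character on $F$. So $\cS$ contains exactly one of the $\Phi_\pm$, which are exchanged by $y\to iy$, and possibly $z^4$. Without $z^4$ we get $\tilde R=U(1)\circ SL(2,3)$. With it we get the stabilizer of $\Phi_+$, which is $\Z_4\circ SL(2,3)$, of order 48.

\paragraph{$R=O(2)$, or $R=D_n$ with $n\ge3$.}
In a suitable basis the elements of $\tilde R$ are $\lambda\sigma$. Here $\lambda$ is a phase, and $\sigma$ lies in a group generated by the swap $x\leftrightarrow y$ and by matrices $\diag(t,t^{-1})$. Put $p=\lambda^2$ and $s=\det\sigma=\pm1$, so that $\delta=ps$. The eigenforms of degree one to four are $xy$, with character $p$, then $x^2y^2$, with character $p^2=\delta^2$, and finally $x^n\pm y^n$ if $n=3$ or $4$.

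\emph{No form $x^n\pm y^n$ appears.} Then $F$ contains every $\diag(t,t^{-1})$, so $R=O(2)$. The possible relations are none, $p^2=1$, or $p=1$. They give $U(1)\circ O(2)$, $\Z_4\circ O(2)$, and $O(2)$.

\emph{A cubic appears.} Then $\tilde R=U(1)\times S_3$, with $t^3=1$. The forms $x^3+y^3$ and $x^3-y^3$ have characters $\lambda^3$ and $\lambda^3s$, and are exchanged by $y\to-y$. If a cubic comes from $\cK$, we may take it to be $(x^3-y^3)\delta^{-1}$, which imposes $\lambda=1$ and gives $F=S_3$. Otherwise $\cS$ contains exactly one cubic, say $x^3+y^3$. The remaining possible relations are $\lambda^3=1$, $\lambda^3=p$, and $\lambda^3=p^2$ from $\cS$, and $p=1$ from $\cK$. Hence $F$ is $U(1)\times S_3$ or $\Z_k\times S_3$ with $k=1,2,3$. Note that $\Z_2\times S_3=D_6$.

\emph{A quartic $x^4\pm y^4$ appears.} Then $\tilde R=U(1)\circ D_8$, with $t^8=1$. The two quartics have characters $p^2\epsilon$ and $p^2\epsilon s$, where $\epsilon$, $\epsilon s$, and $s$ are the nontrivial characters of $R=D_4$. Neither quartic can come from $\cK$, and they cannot both lie in $\cS$. They are exchanged by $y\to e^{i\pi/4}y$, so we may assume $x^4+y^4\in\cS$. The possible relations are $p^2\epsilon=1$ and $p^2\epsilon=p$ from $\cS$, and $p=1$ from $\cK$. Any two of them imply $\epsilon=1$, so at most one holds. With none, $F=\tilde R$. The first gives the stabilizer $\Z_4\wr\Z_2$ of $x^4+y^4$. The second gives $SD_{16}$, generated by the swap and $\diag(e^{i\pi/4},e^{3i\pi/4})$. The third gives $D_8$.

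\paragraph{$R=D_2$.}
Here $\tilde R=U(1)\circ Q_4=U(1)\circ D_4$. The quadratic eigenforms are $u_1=x^2-y^2$, $u_2=x^2+y^2$, and $u_3=xy$. Their characters are $\delta\epsilon_i$, where the $\epsilon_i$ are the three nontrivial characters of $D_2$; changes of basis permute them arbitrarily. There are no cubic eigenforms, since all orbits have even size. The space $B_4$ is spanned by the $u_i^2$, with character $\delta^2$, and by the $u_ju_k$, with characters $\delta^2\epsilon_i$.

Every relation thus has the form $\delta^k\epsilon=1$ with $|k|\le2$ and $\epsilon\in\{1,\epsilon_1,\epsilon_2,\epsilon_3\}$. The group generated by the relations contains no $\epsilon_i$, so it embeds in $\Z$ through $k$. It is therefore trivial, or generated by one of
\[
\delta,\qquad \delta\epsilon_3,\qquad \delta^2,\qquad \delta^2\epsilon_3 .
\]
The groups are, respectively, $\tilde R$, $Q_4$, $D_4$, $\Z_4\circ D_4$, and $M_{16}$. The last is generated by $\diag(1,-1)$ and $e^{i\pi/4}$ times the swap.

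\medskip
This gives 20 groups, and Table~\ref{tab1} provides a datum for each. In every row the listed tensors confine the image in $SO(3)$ to $R$, and then impose exactly the relations found above. So all 20 are realizable. They are pairwise non-conjugate: groups with the same $R$ differ in their order, in their dimension, or in their isomorphism type.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l}
$R$ & $F$ & $\cK$, besides $|z|^4$ & $\cS$\\ \hline
$SO(3)$ & $U(2)$ & & \\
 & $\Z_4\circ SU(2)$ & & $(x\wedge y)^2,\ z^4$\\ \hline
$A_4$ & $U(1)\circ SL(2,3)$ & & $\Phi_+$\\
 & $\Z_4\circ SL(2,3)$ & & $\Phi_+,\ z^4$\\ \hline
$O(2)$ & $U(1)\circ O(2)$ & $|xy|^2$ & \\
 & $\Z_4\circ O(2)$ & & $x^2y^2,\ z^4$\\
 & $O(2)$ & $|xy+z^2|^2$ & \\ \hline
$D_3$ & $U(1)\times S_3$ & & $(x^3+y^3)z$\\
 & $\Z_3\times S_3$ & & $(x^3+y^3)z,\ z^4$\\
 & $D_6$ & $|xy+z^2|^2$ & $(x^3+y^3)z$\\
 & $S_3$ & $|x^2+yz|^2+|y^2+xz|^2$ & \\ \hline
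$D_4$ & $U(1)\circ D_8$ & & $x^4+y^4$\\
 & $\Z_4\wr\Z_2$ & & $x^4+y^4,\ z^4$\\
 & $SD_{16}$ & & $x^4+y^4,\ xyz^2$\\
 & $D_8$ & $|xy+z^2|^2$ & $x^4+y^4$\\ \hline
$D_2$ & $U(1)\circ D_4$ & $|u_1|^2,\ |u_2|^2$ & \\
 & $\Z_4\circ D_4$ & $|u_1|^2,\ |u_2|^2$ & $x^2y^2,\ z^4$\\
 & $M_{16}$ & $|u_1|^2,\ |u_2|^2$ & $x^4-y^4,\ z^4$\\
 & $Q_4$ & $|u_1|^2,\ |u_2|^2$ & $x^4-y^4,\ xyz^2$\\
 & $D_4$ & $|u_1|^2,\ |u_2|^2,\ |xy+z^2|^2$ &
\end{tabular}
\caption{The realizable groups under which the families form a doublet and a singlet.}
\label{tab1}
\end{table}

\subsection{A triplet}\label{triplet}

An irreducible group is either monomial in some orthonormal basis or primitive. We use two published results.
\begin{enumerate}
\item The finite primitive subgroups of $PSU(3)$ are, up to conjugacy, $A_5\subset SO(3)$, $PSL(2,7)$, $A_6$, $\Sigma(36)$, $\Sigma(72)$, and $\Sigma(216)$. The preimages in $SU(3)$ of the last four contain $\Delta(27)$. The group $PSL(2,7)$ preserves Klein's quartic $\kappa=x^3y+y^3z+z^3x$~\cite{Blichfeldt,Dolgachev}.
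\item The representation $E$ is irreducible for $PSL(2,7)$, $A_6$, $\Sigma(72)$, and $\Sigma(216)$. It is a sum of two triplets for $\Sigma(36)$, and it is $\mathbf1\oplus\mathbf5$ for $A_5$~\cite{Ludl}.
\end{enumerate}
The only infinite primitive closed groups are $SO(3)$ and $PSU(3)$. Indeed, these are the connected irreducible groups, and each is its own normalizer. If instead the identity component is reducible, an irreducible group permutes its isotypic subspaces transitively. There are then three of them, and the group is monomial.

\subsubsection{Monomial groups}

Let $A$ be the diagonal subgroup of $F$, with lattice $\Lambda$. By irreducibility $F/A$ is $\Z_3$ or $S_3$. After a rephasing, $F$ contains the cyclic permutation matrix $P$. Identify $L$ with $\Z[\omega]$, so that $\alpha=1$, $P$ acts as multiplication by $\omega$, and the norm of $v$ is $\frac12\sum_iv_i^2$. Then $\Lambda$ is an ideal. It is generated by the weights occurring in $\cK$ and by the differences of the weights occurring in $\cS$.

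If $\cS=0$, the generators are short, so $\Lambda$ is $0$, $(\sqrt{-3})$, $(2)$, or $(1)$. If $\cS\ne0$, its weights include a whole $P$-orbit. The differences within the orbits of $x^4$, $x^2y^2$, and $x^2yz$ generate $(4)$, $(2)$, and $(1)$. The orbits of $x^3y$ and $x^3z$ generate the two prime ideals of norm 7, which are exchanged by a transposition. Since 2 is prime in $\Z[\omega]$, the ideal $\Lambda$ is then $(4)$, $(2)$, $(1)$, or of norm 7. The ideal $(1)$ gives $|F|\le6$, too small for a triplet. We are left with
\[
A=U(1)^2,\quad \Z_3(0,1,2),\quad \Z_2\times\Z_2,\quad \Z_4\times\Z_4,\quad \Z_7 .
\]

If $F/A=S_3$, then $A\neq\Z_7$, and we may assume that $F$ contains the swap $\tau$ of $y$ and $z$. This is clear for $A=U(1)^2$. For finite $A$, let $t\tau\in F$ with $t$ diagonal. Since $t\tau$ normalizes $A\rtimes\langle P\rangle$, $t$ lies in the group with lattice $(1-\omega)\Lambda$, which contains $A$ with index three. If $|A|=4$ or $16$, that group is $A\times\langle d\rangle$ with $d=\diag(1,\omega,\omega^2)$. In $PSU(3)$, $d$ commutes with $P$ and is inverted by $\tau$, so conjugation by a power of $d$ removes $t$. If $A=\Z_3$, then $t=\diag(\omega^j,1,1)$ modulo $A$, and $(t\tau)^2\in A$ forces $\omega^j=1$.

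Three of the groups $A\rtimes\Z_3$ are not realizable.
\begin{itemize}
\item For $A=U(1)^2$ we have $\cS=0$. The space $\cK$ is spanned by
\[
k_1=|x|^4+|y|^4+|z|^4,\qquad k_2=|xy|^2+|yz|^2+|zx|^2,
\]
and $\tau$ fixes both.
\item For $A=\Z_3$ we have $\cS=0$. The space $\cK$ is spanned by $k_1$, $k_2$, and the real and imaginary parts of $h=x^2y^*z^*+y^2z^*x^*+z^2x^*y^*$. Again $\tau$ fixes them all.
\item For $A=\Z_4\times\Z_4$, $\cK$ is spanned by $k_1$ and $k_2$, and $\cS$ by one form $x^4+\omega^jy^4+\omega^{2j}z^4$. A rephasing makes this form $\tau$-invariant without changing $\cK$. This excludes $\Delta(48)$.
\end{itemize}

The six remaining groups are realizable. The maxima of $k_1$ on the unit sphere are the coordinate axes, so $k_1$ alone defines the full monomial group $U(1)^2\rtimes S_3$. The others are defined by $k_1$ together with
\[
\begin{array}{ll}
\Delta(54)/\Z_3: & \mathrm{Re}\,h\in\cK,\\
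S_4: & |x^2+y^2+z^2|^2\in\cK,\\
A_4: & |x^2+y^2+z^2|^2,\ |x^2+\omega y^2+\omega^2z^2|^2\in\cK,\\
\Delta(96): & x^4+y^4+z^4\in\cS,\\
T_7: & \kappa\in\cS .
\end{array}
\]
In each case the weights give the stated $A$. For $A_4$ and $T_7$, the datum is incompatible with odd permutations.

\subsubsection{Primitive groups}

The scalar matrix $\omega$ is a commutator in $\Delta(27)$, and it multiplies holomorphic tensors by $\omega^4\ne1$. So $\cS=0$ for $A_6$, $\Sigma(36)$, $\Sigma(72)$, and $\Sigma(216)$. For the three of these under which $E$ is irreducible, $\cK$ contains only multiples of the identity, and the symmetry is enlarged to $PSU(3)$.

The group $A_5$ has no nontrivial characters, and it decomposes $E$ exactly as $SO(3)$ does. Its eigenvectors in $E\otimes E$ and $E\otimes\bar E$ are therefore $SO(3)$ invariants, and $A_5$ is not realizable.

Four groups remain. The empty datum defines $PSU(3)$, and $|x^2+y^2+z^2|^2$ defines $SO(3)$. The projector on a $\Sigma(36)$ triplet in $E$ defines a primitive group that contains $\Sigma(36)$ and acts reducibly on $E$. Since $SO(3)$ does not contain $\Z_3\times\Z_3$, that group is $\Sigma(36)$. Finally, $\cS=\{\kappa\}$ defines a proper primitive subgroup that contains $PSL(2,7)$, and by the list above it is $PSL(2,7)$.

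There are thus ten triplet classes. The total is $29+20+10=59$, which proves Theorem~\ref{main}.

\subsection{Complex scalars}

Theorem~\ref{pq} follows by setting $\cS=0$ above. In section~\ref{reph} only short generators remain. They allow $k\le2$ in the first and third cases, $k\le4$ in the second, and only $\Lambda=0$ in the fourth. This leaves nine classes. In section~\ref{doublet} the six rows of Table~\ref{tab1} with empty $\cS$ remain. In section~\ref{triplet} we lose $T_7$, $\Delta(96)$, and $PSL(2,7)$, which leaves seven classes. The total is 22.

We saw that $\cS=0$ is forced for $\Delta(54)/\Z_3$, $\Sigma(36)$, and $U(1)^2\rtimes S_3$, and the same is evident for $PSU(3)$. Each of the other 18 groups has $z^4$ or $(x^2+y^2+z^2)^2$ as an eigenvector. Taking that tensor as $\cS$ removes the overall $U(1)$ without changing $F$. This completes the proof of Theorem~\ref{pq}.

The groups called $O(2)\times U(1)$, $SU(2)\times U(1)$, and $SU(3)$ in~\cite{IL} are our $U(1)\circ O(2)$, $U(2)$, and $PSU(3)$. The list of~\cite{IL} then needs three changes. The group $SU(2)$ must be removed. So must $Q_4$, as the discussion of $Q_4$ models in that paper already indicates. The group $U(1)\circ D_4$ must be added: it is the flavour group of one complex $\ten$ with $\Gamma=\diag(1,1,0)$ and one $\sym$ with $\Gamma=\diag(1,-1,0)$. Kun\v{c}inas, Osland, and Rebelo found this same group in the 3HDM~\cite{KOR}, where all the groups of Theorem~\ref{pq} are known. The 37 further classes of Theorem~\ref{main} require real scalars.

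\section{Models with the new discrete non-Abelian symmetries}\label{models}

Lemma~\ref{crit} uses many more scalars than are usually needed. Here we give small models for the twelve finite non-Abelian groups that are absent from Theorem~\ref{pq}. We specify each Yukawa matrix by its quadratic form. The symbol $[q\,|\,q']$ stands for two real $\ten$'s with the forms $(q+q')/\sqrt2$ and $i(q-q')/\sqrt2$. They add $|q|^2+|q'|^2$ to $K_{10}$ and $q\otimes q'+q'\otimes q$ to $N_{10}$.

Six further $\sym$'s, coupled with equal strength to an orthonormal basis of $E$, can be added to any model. They shift $K_{126}$ by a multiple of the identity. Hence they leave the symmetry unchanged, while contributing to every entry of the mass matrices.

\subsection{Models based on $PSL(2,7)$ or $T_7$}

Take six real $\ten$'s, $[ax^2\,|\,bxy]$, $[ay^2\,|\,byz]$, and $[az^2\,|\,bzx]$, with $ab\neq0$. The matrices are
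\[
\Gamma_1=\frac1{\sqrt2}\begin{pmatrix}a&b/2&0\\ b/2&0&0\\0&0&0\end{pmatrix},\qquad
\Gamma_2=\frac i{\sqrt2}\begin{pmatrix}a&-b/2&0\\ -b/2&0&0\\0&0&0\end{pmatrix},
\]
and their images under cyclic permutations of the families. The weights of $N_{10}$ do not occur in the $\mathbf6$, so $N_{10}$ is a pure quartic. We find
\[
N_{10}=2ab\,\kappa,\qquad
K_{10}=\tfrac12|b|^2\,(f^\dagger f)^2+\left(|a|^2-\tfrac12|b|^2\right)k_1 .
\]
The flavour group is exactly $PSL(2,7)$ if $|b|^2=2|a|^2$, and exactly $T_7$ otherwise.

Six is the smallest possible number of real $\ten$'s. For either group, section~\ref{triplet} shows that $\cS$ is spanned by a rephased $\kappa$, which has no component in the $\mathbf6$. So $N_{120}=0$, and $N_{10}=YY^T$ is a nonzero multiple of that tensor, which has rank six.

\subsection{A model based on $\Delta(96)$}

Take three real $\ten$'s with the forms $x^2,y^2,z^2$, and three $\sym$'s with the forms $xy,yz,zx$. Then $K_{10}=k_1$, $K_{126}=k_2$, and $N_{10}=x^4+y^4+z^4$. The flavour group is exactly $\Delta(96)$. The same rank argument shows that three real $\ten$'s are necessary.

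\subsection{Models with a doublet}

Each model in Table~\ref{tab2} contains, besides the listed scalars, two $\sym$'s with the forms $xz$ and $yz$. They mix the singlet with the doublet. Their span is an eigenspace of $K_{126}$, and this confines $F$ to $U(2)$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
$F$ & real $\ten$'s & further $\sym$\\ \hline
$Q_4$ & $[u_2\,|\,au_1],\ \ [bxy\,|\,cz^2]$ & \\
$M_{16}$ & $[u_2\,|\,au_1],\ \ cz^2$ & \\
$\Z_4\circ D_4$ & $u_2,\ \ au_1,\ \ cz^2$ & \\
$SD_{16}$ & $x^2,\ \ y^2,\ \ [bxy\,|\,cz^2]$ & \\
$\Z_4\wr\Z_2$ & $x^2,\ \ y^2,\ \ cz^2$ & \\
$D_8$ & $x^2,\ \ y^2$ & $xy+cz^2$\\
$D_6$ & $[x^2\,|\,axz],\ \ [y^2\,|\,ayz]$ & $xy+cz^2$\\
$\Z_3\times S_3$ & $[x^2\,|\,axz],\ \ [y^2\,|\,ayz],\ \ cz^2$ & \\
$\Z_4\circ SL(2,3)$ & $u_1,\ \ i\omega u_2,\ \ 2\omega^2xy,\ \ cz^2$ &
\end{tabular}
\caption{Models with a doublet. Here $u_1=x^2-y^2$, $u_2=x^2+y^2$, and $a,b,c$ are generic complex numbers.}
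\label{tab2}
\end{table}

To check a row, split the tensors according to~(\ref{hermU2}) and~(\ref{holU2}) and compare with Table~\ref{tab1}. In the first three rows, the $B_2$ block of $K_{10}$ has distinct eigenvalues on $u_1,u_2,u_3$, which forces $R=D_2$. The relations imposed by $N_{10}$ are then $\delta=1$, $\delta^2\epsilon_3=1$, and $\delta^2=1$, respectively. In the next five rows $N_{10}$ contains $x^4+y^4$ or $(x^3+y^3)z$, and the remaining scalars supply the stated relation. In the last row $K_{10}$ is $U(2)$-invariant, the $\delta^2$ component of $N_{10}$ is proportional to $1+\omega+\omega^2=0$, and $N_{10}=(1-\omega^2)\Phi_++c^2z^4$.

\section{Discussion and conclusions}\label{concl}

We have determined every flavour group of the renormalizable Yukawa sector of three-family $SO(10)$, up to changes of basis and with no restriction on the scalars. The list is finite, but it is considerably longer than for complex scalars. The number of nontrivial finite groups, counted up to isomorphism, grows from 10 to 31, and the largest order grows from 36 to 168. In particular, $T_7$, $\Delta(96)$, $PSL(2,7)$, and $Q_4$ can be exact symmetries of the Yukawa couplings, with no accidental continuous symmetry.

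Several popular groups remain excluded however many scalars are added. They include $A_5$, $\Delta(48)$, $\Delta(27)/\Z_3$ acting on a triplet, and $SL(2,3)$ taken as a subgroup of $PSU(3)$. The groups $\Delta(54)/\Z_3$ and $\Sigma(36)$ are allowed, but always come with an overall PQ symmetry of the Yukawa terms.

We have not fitted the models of section~\ref{models} to fermion masses and mixings. Their predictive power will depend on the scalar potential and on the alignment of its vacuum. That question, and the extension of the classification to generalized $CP$ transformations, remain open.

\end{document}
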